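\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\arabic{section}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}

\title{Persistence and Decay of Anisotropy in Acoustic Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which anisotropy survives the cascade of non-dispersive sound described by the generalized kinetic equation with broadened resonances. For the full nonlinear equation with arbitrary pumping we prove that the angular distribution of the energy flux is conserved up to an explicit small error, and that unpumped cones stay nearly empty at every scale. The previously predicted overall isotropization therefore does not occur. Only fine angular structure is erased. For weak anisotropy on a Zakharov--Sagdeev background we find, with no undetermined constants, the wave number at which a high spherical harmonic starts to decay and its limiting spectrum. The tails of these spectra are $k^{-11/2}$ and $k^{-13/2}$.
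\end{abstract}
\maketitle

\section{Introduction and General Discussion}

Three sound waves with $\omega=ck$ are in resonance only if their wave vectors are parallel. The kinetic equation of wave turbulence \cite{ZLF} thus describes a separate cascade on each ray in $\bk$-space \cite{NA}, and the Zakharov--Sagdeev (ZS) spectrum \cite{ZS}
\begin{equation}\label{ZS}
n(\bk)=a\,k^{-9/2}
\end{equation}
is stationary for any dependence of $a$ on the direction $\hat\bk=\bk/k$. The finite lifetime of the waves couples the rays. This raises three questions:
\begin{enumerate}
\item Does the cascade forget the angular distribution of the pumping?
\item At which wave number is structure of angular size $\pi/\ell$ erased?
\item What is the spectrum of this structure?
\end{enumerate}

The coupling is described by the generalized kinetic equation (GKE) of L'vov, L'vov, Newell and Zakharov \cite{AT}. We take it in the form used in Ref.~\cite{LLP}, with vertex $V\propto\sqrt{kk_1k_2}$ and damping $\gamma(k)=\nu k^2$, where $\nu$ is a constant. We set $c$ and the outer scale $L$ equal to one. Then $\nu\simeq\epsilon^2$, where $\epsilon\ll1$ is the level of nonlinearity \cite{LLP}. A constant factor in the collision term, like the overall amplitude of $n$, only fixes the unit of time. With pumping $\mathcal F$ the GKE is
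\begin{align}
\partial_t n&=\St+\mathcal F,\qquad
\St(\bk)=\int d^3q\,\Big[\tfrac12(TN)(\bq,\bk-\bq)-(TN)(\bk,\bq)\Big],\label{GKE}\\
N(\bp,\bq)&=n_\bp n_\bq-n_{\bp+\bq}(n_\bp+n_\bq),\qquad
T(\bp,\bq)=\frac{pqr\,\Gamma}{\Omega^2+\Gamma^2},\nonumber
\end{align}
where $r=|\bp+\bq|$, $\Omega=p+q-r$ and $\Gamma=\nu(p^2+q^2+r^2)$. We impose Eq.~(\ref{GKE}) for $1\le k\le R$. Waves created outside this range are absorbed, so there $n=0$ and $\St\ge0$ is the absorption rate.

L'vov, L'vov and Pomyalov \cite{LLP} studied weak axisymmetric anisotropy in a differential approximation to the GKE. For the amplitude $f_\ell(k)$ of the $\ell$th harmonic they proposed either a power $k^{-x_\ell}$ with $5<x_\ell<6$ or a Gaussian cutoff at $k\sim(\epsilon\ell)^{-1/2}$, each with an unknown constant. They concluded that the cascade becomes isotropic.

We know of no later solution of this problem. Costa, Krstulovic and Nazarenko \cite{CKN} applied the Balk--Zakharov theory \cite{BZ} to the ZS spectrum, for isotropic perturbations only. Global existence is known for broadened equations with viscosity and a gapped dispersion law \cite{GST,KLST}, but gives no information on angular transfer. In the direct simulations of Kochurin and Kuznetsov \cite{KK}, narrow jets in $\bk$-space are not smoothed out when dispersion is absent.

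Here we work with Eq.~(\ref{GKE}) itself. Section~\ref{s:bal} constructs approximate invariants from the conservation of momentum. Section~\ref{s:strong} uses them to answer the first question in the negative, with no assumption on the symmetry or the strength of the anisotropy. Between $k=1$ and $k=R$ the $\ell$th harmonic of the energy flux changes, relative to the total flux, by at most a constant times
\begin{equation}\label{mu}
\ell^2\mu(R)+\nu R^{3/2},\qquad
\mu(R)\equiv\min\big\{\nu R^{3/2}\ln(1/\nu),\ (\nu R)^{1/2}\big\}.
\end{equation}
At the ultraviolet scale $R\simeq1/\epsilon$ of Ref.~\cite{LLP} this is $O(\ell^2\epsilon^{1/2})$.

Section~\ref{s:weak} answers the other two questions for weak anisotropy. A high harmonic follows the law $k^{-9/2}$ up to a wave number $k_\ell$, and then crosses over to a steeper power:
\begin{center}
\begin{tabular}{c|c|c}
harmonics & $k_\ell$ & $f_\ell$ beyond $k_\ell$\\ \hline
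$\epsilon^{-1/6}\ll\ell\ll\epsilon^{-1/4}$ & $\sim\epsilon^{-2}\ell^{-4}$ & $k^{-11/2}$\\
$\epsilon^{-1/4}\ll\ell\ll\epsilon^{-1}$ & $\sim[\epsilon^2\ell^2\ln(1/\epsilon)]^{-2/3}$ & $k^{-13/2}$
\end{tabular}
\end{center}
In both cases $\ell^2\mu(k_\ell)\sim1$, so the decay starts just where the bound (\ref{mu}) allows it. By (\ref{mu}), harmonics with $\ell\ll\epsilon^{-1/6}$ are preserved for all $R\ll\epsilon^{-4/3}$. For larger $R$ the GKE does not conserve energy on the spectrum (\ref{ZS}) even approximately (Sec.~\ref{s:bal}).

The disagreement with Ref.~\cite{LLP} has a geometrical reason. A long wave $\bq$ at an angle $\theta$ to a short wave $\bk$ turns it by only $(q/k)\sin\theta$. The corresponding factor $(q/k)^2$ is missing from the linearized angular term of Ref.~\cite{LLP}, which therefore overestimates the effect of long waves.

\section{Approximate Invariants of the Generalized Kinetic Equation}\label{s:bal}

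We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. In Secs.~\ref{s:bal} and \ref{s:strong} all constants are absolute, and $\nu R$ is small.

\subsection{Balance form of the collision term}

A pair $\bp,\bq$ with $q\le p$ belongs to three triads, whose third members are $\bp+\bq$, $\bp-\bq$ and $\bq-\bp$. We label them by $j=+,-,0$ and put
\[
T_+=T(\bp,\bq),\qquad T_-=T(\bp-\bq,\bq),\qquad T_0=T(\bq-\bp,\bp).
\]
Relabeling the integration variables in Eq.~(\ref{GKE}) gives, for any continuous $\varphi$,
\begin{equation}\label{weak}
\int\varphi\,\St\,d^3k=\iint_{q<p}n_\bp n_\bq\,\cB[\varphi]\,d^3p\,d^3q,\qquad
\cB=(T_+-T_-)\Delta_++T_-\Delta_2+T_0\Delta_0,
\end{equation}
where
\begin{align*}
\Delta_+&=\varphi(\bp+\bq)-\varphi(\bp)-\varphi(\bq),\\
\Delta_2&=\varphi(\bp+\bq)+\varphi(\bp-\bq)-2\varphi(\bp),\\
\Delta_0&=\varphi(\bq-\bp)+\varphi(\bp)-\varphi(\bq).
\end{align*}

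Let $\theta$ be the angle between $\bp$ and $\bq$, and set
\[
u=1-\cos\theta,\qquad r_\pm=|\bp\pm\bq|,\qquad g=\frac{2\nu p^2}{q},\qquad
\Lambda=\frac{g}{u^2+g^2}.
\]
The frequency mismatches of the triads are
\begin{equation}\label{Om}
\Omega_+=p+q-r_+=\frac{2pqu}{r_++p+q},\qquad
\Omega_-=r_-+q-p=\frac{2pqu}{r_-+p-q},\qquad \Omega_0=r_-+p-q .
\end{equation}
Since $r_++r_-\ge2p$ and $\nu p^2\le\Gamma_j\le6\nu p^2$, we have
\begin{equation}\label{K1}
qu/2\le\Omega_+\le qu,\qquad \Omega_+\le\Omega_-\le\Omega_0,\qquad
T_j\lesssim p^2\Lambda,\qquad\int_0^2\Lambda\,du\le\frac\pi2 .
\end{equation}
For $q\le p/2$ the quantities $r_\pm,\Omega_\pm,\Gamma_\pm$ equal $p,qu,2\nu p^2$ up to factors $1+O(q/p)$ bounded away from zero, and $\Omega_0\ge p$. Hence
\begin{equation}\label{K2}
T_\pm=p^2\Lambda\,[1+O(q/p)],\qquad \Omega_--\Omega_+\lesssim q^2u/p,\qquad
T_0\asymp\nu p^2q\qquad(q\le p/2).
\end{equation}

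We also need an exact ordering of the three kernels:
\begin{equation}\label{order}
T_0\le T_-\le T_+\qquad\text{for }\theta\le\pi/2 .
\end{equation}
The first two kernels differ only in $\Omega$. To compare the last two, write $T=pq\,(r/\Gamma)/(1+\Omega^2/\Gamma^2)$ and $z=2\bp\cdot\bq/(p^2+q^2)\ge0$. Then $\Omega_+/\Gamma_+\le\Omega_-/\Gamma_-$. Moreover $r_\pm/\Gamma_\pm\propto\sqrt{1\pm z}/(2\pm z)$, and $(1+z)(2-z)^2-(1-z)(2+z)^2=2z^3\ge0$. This proves (\ref{order}).

\subsection{Energy with an angular weight}

For a $C^2$ function $Y$ on the unit sphere let $\varphi_Y(\bk)=kY(\hat\bk)$ and $\|Y\|=\max|Y|$. Let $[Y]$ be the larger of $\|Y\|$ and the maximal norm of the Hessian of $\varphi_Y$ at $k=1$. Along a great circle this Hessian equals $Y''+Y$. For a harmonic of degree $\ell$, Bernstein's inequality $\|Y'\|\le\ell\|Y\|$ \cite{Sz} therefore gives $[Y]\le(\ell^2+1)\|Y\|$. Define
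\[
m=\min\Big\{\frac g{u+g},\frac1g\Big\},\qquad
\rho_Y=[Y]\,pq^2m+\|Y\|\,\nu p^3q .
\]

\medskip\noindent\textbf{Lemma.} {\it (i) $|\cB[\varphi_Y]|\le C\rho_Y$. (ii) If $Y\ge0$ and $K>0$, then $\cB[\min(\varphi_Y,K)]\le C\rho_Y$.}

\medskip\noindent\emph{Proof.} (i) The Hessian of $\varphi_Y$ annihilates $\bk$, and that of $k$ is the transverse projector divided by $k$. So both functions $[Y]k\pm\varphi_Y$ are convex. Being homogeneous of degree one, they are also subadditive. For $\varphi=\varphi_Y$ this gives
\begin{equation}\label{sub}
|\Delta_+|\le[Y]\Omega_+,\qquad|\Delta_2|\le[Y](\Omega_--\Omega_+),\qquad
|\Delta_0|\le\min\{[Y]\Omega_0,\,4\|Y\|p\}.
\end{equation}
For $q\le p/2$, insert (\ref{sub}) and (\ref{K2}) in (\ref{weak}) and use $u\Lambda\le2m$. For $q>p/2$ we get $|\cB|\le[Y]\sum_jT_j\Omega_j$. Here $g\le1$, so $T_j\Omega_j\lesssim p^3\min(1,\Gamma_j/\Omega_j)\lesssim p^3m$.

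(ii) On $x\ge0$ the function $\min(x,K)$ is nondecreasing, concave, subadditive and 1-Lipschitz. Hence for $\varphi=\min(\varphi_Y,K)$ the first two bounds in (\ref{sub}) hold without the absolute values. The third holds up to a factor 3, because $|\Delta_0|\le[Y]\Omega_0+2\|Y\|r_-$ and $r_-\le\Omega_0$. For $u\le1$ the one-sided bounds suffice, by (\ref{order}). For $u>1$ we have $|\Delta_+|\le[Y]\Omega_++2\|Y\|q\le5[Y]\Omega_+$. The estimates in (i) now apply. $\square$

\medskip
The second term of $\rho_Y$ cannot be removed. On the spectrum (\ref{ZS}), the triads $j=0$ with $q\le p/2$ create energy at a rate $\asymp a^2\iint(pq)^{-5/2}\nu p^3q\,dp\,dq\asymp a^2\nu R^{3/2}$ for large $R$. The cascade flux is $\asymp a^2$. The condition $\nu R^{3/2}\ll1$ thus delimits the ZS interval of the GKE.

\section{Strongly Anisotropic Spectra}\label{s:strong}

\subsection{Conservation of the angular distribution}

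Let $\mathcal F$ and $n(0)$ be any nonnegative integrable functions on $1\le k\le R$. With angular weight $Y$, let $I_Y$ be the energy supplied up to time $t$, and $O_Y$ the energy stored or absorbed:
\[
I_Y=\int\varphi_Y\,[n(0)+t\mathcal F]\,d^3k,\qquad
O_Y=\int\varphi_Y\,n(t)\,d^3k+\int_0^t\!dt'\!\int_{k\notin[1,R]}\varphi_Y\,\St\,d^3k .
\]
Thus $I_1$ is the total energy supplied. We use shells $K\le k<5K/4$ with $K=1,\frac54,(\frac54)^2,\dots\le R$. Let $E_{K,\mathcal C}$ be the energy in such a shell with directions in a set $\mathcal C$. Finally, put
\[
\sigma_Y=[Y]\,\mu(R)+\|Y\|\,\nu R^{3/2}.
\]

\medskip\noindent\textbf{Result 1.} {\it There are absolute constants $c_0,C>0$ such that, for $\nu R^{3/2}\le c_0$, the GKE has a unique nonnegative integrable solution for all $t\ge0$, with the following properties.

(a) For every $Y\in C^2$,
\begin{equation}\label{frozen}
|O_Y-I_Y|\le C\sigma_YI_1 .
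\end{equation}

(b) If $0\le Y\le1$ and $Y=1$ on $\mathcal C$, then in every shell
\begin{equation}\label{dark}
K\int_0^tE_{K,\mathcal C}^2\,dt'\le C\,(I_Y+\sigma_YI_1).
\end{equation}

(c) If $\mathcal F$ and $n(0)$ vanish for $k<k_f$, the energy absorbed at $k<1$ is at most $(k_f^{-1}+C\sigma_1)I_1$.}

\medskip
Let $\Pi$ be the pumping power. For $Y=1$, (\ref{dark}) bounds the long-time mean square of the shell energy by its ZS value $\sim\Pi/K$. Now let the pumping be confined to a closed cone, and let $\mathcal C$ be a closed set of directions outside it. Choosing $Y=0$ on the pumped cone, we find that the mean square of $E_{K,\mathcal C}$ is at most $C\sigma_Y\Pi/K$ at \emph{every} $K$. For $k_f\ge2$ and $\nu R^{3/2}\ll1$, parts (a) and (c) show that a finite share of the power of a steady state does reach $k=R$. Nearly all of it arrives within any fixed neighborhood of the pumped cone.

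\subsection{Proof of Result 1}

Convex test functions are a known tool for isotropic equations with exact resonances \cite{KV,ST}, and flux balances are used to bound shell averages in coagulation theory \cite{FLNV}. The Lemma allows us to use these ideas with broadened resonances and without isotropy.

\emph{Local solution.} The kernel $T$ is bounded, so $\St$ is a bounded quadratic map on $L^1$. Each of its negative terms is $n_\bk$ times a bounded function. Hence there is a unique nonnegative solution, which exists as long as the energy stays finite.

\emph{Angular cells.} In shell $K$ divide the directions into cells of diameter at most $(\nu K)^{1/2}$ and area $\asymp\nu K$. Let $E_i$ be the energy in cell $i$, and put
\[
X_K=\nu^{-1}\sum_iE_i^2,\qquad Z=\max_K\int_0^tX_K\,dt'<\infty .
\]
Define $X_K^{\mathcal C}$ in the same way, counting only directions in $\mathcal C$. There are $\lesssim1/(\nu K)$ cells, so $KE_{K,\mathcal C}^2\lesssim X_K^{\mathcal C}$. The energy per solid angle, averaged over each cell, has squared $L^2$ norm $\lesssim X_K/K$.

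\emph{The error term.} Let $\bp$ and $\bq$ lie in shells $K\ge Q$. Then $g\asymp g_{KQ}\equiv2\nu K^2/Q\ge\nu K$. So $u+g$, and with it $m$, changes by a bounded factor when $\hat\bp$ and $\hat\bq$ move within their cells. We may therefore replace the angular densities by their cell averages. As an integral operator on the sphere, $m$ has $L^2$ norm at most $2\pi G(g)$, where
\[
G(g)=\int_0^2m\,du\le\min\{g\ln(1+2/g),\,2/g\}.
\]
It follows that
\begin{equation}\label{sum}
\iint_{q<p}n_\bp n_\bq\rho_Y\lesssim\sum_{Q\le K\le R}
\Big\{[Y]\Big(\frac QK\Big)^{1/2}G(g_{KQ})+\|Y\|\frac{\nu K^{3/2}}{Q^{1/2}}\Big\}(X_KX_Q)^{1/2}.
\end{equation}

We have $\sum\nu K^{3/2}Q^{-1/2}\lesssim\nu R^{3/2}$. The sum containing $G$ can be bounded in two ways. First, $G(g)\lesssim g\ln(1/\nu)$ gives $\nu R^{3/2}\ln(1/\nu)$. Second, $(Q/K)^{1/2}=(2\nu K/g_{KQ})^{1/2}$, and $g^{-1/2}G(g)$ has a bounded sum over the geometric progression $g=g_{KQ}$ at fixed $K$. This gives $(\nu R)^{1/2}$. Integrating in time and using the Cauchy--Schwarz inequality, we obtain
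\begin{equation}\label{err}
\int_0^tdt'\iint_{q<p}n_\bp n_\bq\rho_Y\lesssim\sigma_YZ .
\end{equation}

\emph{The cascade term.} Take $\varphi=\min(\varphi_Y,K)$ with $Y$ as in (b). Let $\bp,\bq$ lie in the same cell of shell $K$, with directions in $\mathcal C$. Then $\varphi(\bp)=\varphi(\bq)=K$, $r_-\le K/3$ and $T_+\asymp K/\nu$. By (\ref{order}),
\[
\cB[\varphi]\le-KT_++r_-(T_-+T_0)\le-KT_+/3 .
\]
For all other pairs we use part (ii) of the Lemma. The stored and absorbed amounts of $\varphi$ are nonnegative, and the supplied amount is at most $I_Y$. Integrating (\ref{weak}) in time thus gives
\begin{equation}\label{close}
\int_0^tX_K^{\mathcal C}\,dt'\le C(I_Y+\sigma_YZ).
\end{equation}

\emph{Conclusion.} For $Y=1$, (\ref{close}) gives $Z\le CI_1+C\sigma_1Z$. Since $\sigma_1\le c_0^{1/2}+c_0$, we have $Z\le2CI_1$ for small $c_0$. Now (b) follows from (\ref{close}), and (a) follows from (\ref{err}) and part (i) of the Lemma. For $Y=1$, (a) bounds the energy, so the solution is global. Part (c) follows from (\ref{err}) and part (ii) of the Lemma with $\varphi=\min(k,1)$. $\square$

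\section{Weakly Anisotropic Spectra}\label{s:weak}

\subsection{Linearization and the scaling limit}

Let $n=n_0(k)+f_\ell(k)Y_\ell(\hat\bk)$, where $Y_\ell$ is any spherical harmonic of degree $\ell$. We consider the limit $\nu\to0$ with $\ell=\nu^{-\beta+o(1)}$. As in Ref.~\cite{LLP}, we take the background to be of ZS form and the anisotropy to be weak at all $k$. Precisely, we assume that $n_0$ and $f_\ell$ vanish outside $[1,R]$ and that, for fixed $M$ and $a>0$,
\begin{equation}\label{hyp}
0\le n_0\le Mk^{-9/2},\qquad|f_\ell|\le Mk^{-9/2},\qquad
k^{9/2}n_0\to a\ \text{ whenever }k\to\infty,\ k/R\to0 .
\end{equation}
The energy $E=\int kn_0\,d^3k$ then stays between two positive constants. The ZS flux per steradian is
\[
\Pi_0=\tfrac12\pi^2a^2w,\qquad w=\tfrac{32}3(\pi-1+\ln16),
\]
with the known constant $w$ \cite{KK}.

We define an exponent $h$ and a wave number $k_\ell$ in two ranges of $\beta$:
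\begin{align}
\tfrac1{12}<\beta<\tfrac18:&\qquad h=\tfrac12,\qquad
k_\ell=\frac{9w^2}{128\,\nu\,\ell^2(\ell+1)^2},\label{kA}\\
\tfrac18<\beta<\tfrac12:&\qquad h=\tfrac32,\qquad
k_\ell=\Big[\frac{\pi^2aw}{\nu E\mathcal L\,\ell(\ell+1)}\Big]^{2/3}.\label{kB}
\end{align}
Here $\mathcal L=\min\{1-2\beta,(8\beta-1)/3\}\ln(1/\nu)$. In both ranges
\begin{equation}\label{small}
k_\ell\to\infty,\qquad\nu k_\ell^{3/2}\to0,\qquad\ell^2\nu k_\ell\to0 .
\end{equation}
Let $\Pi_\ell Y_\ell(\hat\bk)$ be the anisotropic part of the power supplied per steradian, minus that absorbed at $k<1$.

\medskip\noindent\textbf{Result 2.} {\it Let $f_\ell$ be a steady solution of the GKE linearized about $n_0$, with pumping at $k=o(k_\ell)$. Assume (\ref{hyp}), $k_\ell/R\to0$ and $\nu R^{3/2}\le c_0$. Then
\begin{equation}\label{main}
\frac{f_\ell(k_\ell\xi)}{n_0(k_\ell\xi)}-\frac{\Pi_\ell}{2\Pi_0}\,\Psi_h(\xi)\longrightarrow0
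\end{equation}
after integration over any compact interval of $\xi>0$. The function $\Psi_h$ is given by Eqs.~(\ref{W}), (\ref{V}) and (\ref{Psi}). It satisfies
\begin{equation}\label{tail}
\Psi_h(0)=1,\qquad\Psi_h(\xi)=C_h\,\xi^{-h-1/2}\,[1+o(1)]\quad(\xi\to\infty),
\end{equation}
with $C_{1/2}=27/(4w)$ and $C_{3/2}>0$ given by Eq.~(\ref{Ch}).}

\medskip
The rest of this section and the Appendix contain the proof.

\subsection{The limiting equation}

By (\ref{hyp}), every sequence has a subsequence along which $(k_\ell\xi)^{9/2}f_\ell(k_\ell\xi)/a$ converges weak-$*$ to a bounded function $\Psi(\xi)$. It suffices to prove (\ref{main}) along such subsequences.

Let $\chi(\xi)$ be smooth, proportional to $\xi$ near zero, and zero for large $\xi$. Put $\psi(k)=k_\ell\,\chi(k/k_\ell)$. Let $J$ be the linearization of (\ref{weak}) for $\varphi=\psi Y_\ell$, with $Y_\ell$ real and of unit $L^2$ norm. For small $\nu$, stationarity gives exactly $J=-\chi'(0)\Pi_\ell$. The Appendix evaluates the limit of $J$, with the result
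\begin{equation}\label{limit}
\chi'(0)\lim\frac{\Pi_\ell}{2\Pi_0}=\int_0^\infty\xi^{h-2}\chi\Psi\,d\xi-\frac{\mathcal Q}{w},\qquad
\mathcal Q=\iint_{q<p}\frac{\Psi(p)+\Psi(q)}{(pq)^{5/2}}\,b(p,q)\,dp\,dq,
\end{equation}
where
\[
b=(p+q)^2[\chi(p+q)-\chi(p)-\chi(q)]+(p-q)^2[\chi(p-q)+\chi(q)-\chi(p)].
\]
The term $\mathcal Q$ describes the cascade along a ray. The other term describes angular diffusion on long waves, analogous to the induced diffusion of internal waves \cite{MB}.

First take $\chi=0$ near zero. Collecting the coefficient of $\chi(\xi)$ in $\mathcal Q$ gives $\mathcal Q=w\int\xi^{-2}\chi\,\cW\Psi\,d\xi$ in the sense of distributions, with
\begin{align}
w\,\cW\Psi(\xi)&=\mathrm{f.p.}\!\int_0^\infty\cK(x)\Psi(x\xi)\,dx-\tfrac{32}3\Psi(\xi),\label{op}\\
\cK(x)&=x^{-5/2}\Big[|1-x|^{-5/2}+(1+x)^{-5/2}-\kappa(x)\Big].\nonumber
\end{align}
Here $\kappa=2+2x^2$ for $x<1$, $\kappa=4x$ for $x>1$, and f.p.\ is Hadamard's finite part. The constant $32/3$ is $\mathrm{f.p.}\int_0^\infty x^{-5/2}\kappa\,dx$. Hence
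\begin{equation}\label{basic}
\cW\Psi=\xi^h\Psi .
\end{equation}

\subsection{The Mellin function}

For $|\re s|<1/2$ we have $\cW\xi^{-s}=W(s)\xi^{-s}$. Integrating (\ref{op}) term by term gives, with Euler's beta function $\mathrm B$,
\begin{align}
wW(s)={}&\mathrm B(-\tfrac32-s,-\tfrac32)+\mathrm B(4+s,-\tfrac32)+\mathrm B(-\tfrac32-s,4+s)\nonumber\\
&+\frac2{s+3/2}-\frac4{s+1/2}+\frac2{s-1/2}-\frac{32}3 .\label{W}
\end{align}
Up to normalization this is the Mellin function of the isotropic problem, found in closed form in Ref.~\cite{CKN}. Equation~(\ref{W}) gives
\begin{equation}\label{Wprop}
W(0)=0,\qquad W'(0)=1,\qquad W(s)\simeq\frac{27}{4w\,(1/2-s)}\quad(s\to\tfrac12).
\end{equation}
Write $t=\mathrm{Im}\,s$ from now on. By Stirling's formula, $wW\simeq-\frac43\sqrt{2\pi}\,|t|^{3/2}$ as $|t|\to\infty$, uniformly for bounded $\re s$.

We need the sign of $\re W$. The Taylor series shows that $\cK\ge\frac{27}4x^{-1/2}$ for $x<1$, and clearly $\cK\ge-4x^{-3/2}$ for $x>1$. Using $W(0)=0$ and substituting $x\to1/x$ in the range $x>1$, we find for $t\ne0$
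\[
w\,\re W(it)=-\int_0^\infty\cK\,[1-\cos(t\ln x)]\,dx
\le-\frac{11}4\int_0^1\frac{1-\cos(t\ln x)}{\sqrt x}\,dx<0 .
\]
This sign extends to the left of the imaginary axis: by $W'(0)>0$ for small $|t|$, by Stirling's formula for large $|t|$, and by continuity in between. Thus, for some $0<\delta<1/8$,
\begin{equation}\label{sign}
\re W(s)<0\qquad\text{for }-2\delta\le\re s\le0,\ s\ne0 .
\end{equation}

\subsection{Solution of the limiting equation}

The Mellin transform turns (\ref{basic}) into the difference equation
\begin{equation}\label{diff}
F(s+h)=W(s)F(s).
\end{equation}
We solve it by a Cauchy integral, as Balk and Zakharov did for the time-dependent problem \cite{BZ}. For $-\delta<\re s<h-\delta$ put
\begin{equation}\label{V}
U(s)=\exp\Big\{\frac1{2ih}\int_{-\delta-i\infty}^{-\delta+i\infty}\ln[-W(z)]
\Big[\cot\frac{\pi(z-s)}h-\cot\frac{\pi z}h\Big]dz\Big\}.
\end{equation}
The principal logarithm is analytic near the contour by (\ref{sign}). Moving the contour, we see that $U$ is analytic and has no zeros on a slightly wider strip. The residue at $z=s$ gives $U(s+h)=-W(s)U(s)$. Also $U(0)=1$, and $U>0$ for real $s$ in the strip.

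The difference of the cotangents equals $2i\,\mathrm{sgn}\,t$ for $\mathrm{Im}\,z$ between $0$ and $t$, and zero elsewhere, up to terms that decay exponentially away from these two points. Therefore
\[
\ln U=\frac ih\int_0^t\ln[-W(-\delta+i\tau)]\,d\tau+O(\ln(2+|t|)).
\]
Since $|\arg(-W)|<\pi/2$ on the contour,
\begin{equation}\label{growth}
|U|^{\pm1}\lesssim(2+|t|)^Ce^{\pi|t|/2h}.
\end{equation}

Now define
\begin{equation}\label{Psi}
F(s)=\frac{\pi\,U(s)}{h\sin(\pi s/h)},\qquad
\Psi_h(\xi)=\frac1{2\pi i}\int_{1/4-i\infty}^{1/4+i\infty}F(s)\,\xi^{-s}\,ds .
\end{equation}
The function $F$ obeys (\ref{diff}), which continues it to the right, and it decays exponentially in $|t|$. It has a pole with unit residue at $s=0$. There is no pole at $s=h$, where $F(h)=W'(0)=1$. The only other pole with $-\delta\le\re s\le h+3/4$ is at $s=h+1/2$, and it comes from the pole of $W$ in (\ref{Wprop}).

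Shifting the contour by $h$ shows that $\Psi_h$ solves (\ref{basic}). Shifting it across the two poles gives (\ref{tail}), with
\begin{equation}\label{Ch}
C_h=\frac{27}{4w}F(\tfrac12),\qquad F(\tfrac12)=
\begin{cases}1,&h=1/2,\\[2pt] 4\pi U(\frac12)/3\sqrt3,&h=3/2.\end{cases}
\end{equation}

\subsection{Uniqueness and amplitude}

Let $\Psi$ be any bounded solution of (\ref{basic}). Call an exponent $d$ admissible if $\xi^d\Psi$ is a finite sum of derivatives, with respect to $y=\ln\xi$, of bounded functions. Admissible exponents form an interval containing zero.

In the variable $y$, the operator $\cW$ is a convolution with the sum of a compactly supported distribution and a function that is $O(e^{-|y|/2})$. Hence, by (\ref{basic}), if $d\in[0,1/2)$ is admissible, so is $d+h$. As $h\ge1/2$, all $d\in[0,h+1/2)$ are admissible. The Mellin transform $\tilde F$ of $\Psi$ is therefore analytic for $0<\re s<h+1/2$, grows at most polynomially in $|t|$, and obeys (\ref{diff}). By (\ref{sign}), the formula $\tilde F(s)=\tilde F(s+h)/W(s)$ continues it to $\re s>-2\delta$, with at most a simple pole at zero.

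The ratio $\tilde F/F$ is then analytic on $-\delta\le\re s\le h-\delta$ and has period $h$. By (\ref{growth}) it grows at most like $|t|^Ce^{3\pi|t|/2h}$, which is slower than $e^{2\pi|t|/h}$. Its Laurent series in $e^{2\pi is/h}$ thus reduces to a constant $A$. Hence $\Psi=A\Psi_h$.

To find $A$, take $\chi'(0)=1$ in (\ref{limit}), replace $\chi(\xi)$ by $\lambda\chi(\xi/\lambda)$, and let $\lambda\to\infty$. In $\mathcal Q$ this is the same as replacing $\Psi(\xi)$ by $\Psi(\lambda\xi)$, so $\mathcal Q\to0$ by dominated convergence. What remains is
\[
\lim\frac{\Pi_\ell}{2\Pi_0}=A\int_0^\infty\xi^{h-1}\Psi_h\,d\xi=AF(h)=A .
\]
This proves Result 2. $\square$

\section{Summary}

\begin{itemize}
\item Conservation of momentum bounds the angular transfer in a triad by its frequency mismatch, Eq.~(\ref{sub}).
\item Together with the ordering (\ref{order}), this gives global solutions of the nonlinear GKE and a time-averaged upper bound of ZS type, for any pumping.
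\item The angular distribution of the flux is conserved up to the error (\ref{frozen}), and unpumped cones stay nearly empty, Eq.~(\ref{dark}).
\item Long waves erase high harmonics beyond the wave numbers (\ref{kA}) and (\ref{kB}). The limiting spectra (\ref{Psi}) are unique and have tails $f_\ell\propto k^{-11/2}$ and $k^{-13/2}$.
\end{itemize}

These are statements about Eq.~(\ref{GKE}); we have not examined its derivation from gas dynamics. Result 1 assumes nothing about the solution. Result 2 rests on the assumptions (\ref{hyp}), which we have not derived. Its tails refer to the limit $\nu\to0$ taken first, and it does not cover $\beta=1/12$, $\beta=1/8$ or $\beta\ge1/2$. Within the GKE, acoustic turbulence becomes smooth in angle but does not become isotropic.

\appendix
\section{Evaluation of the linearized collision integral}

In this Appendix $K=k_\ell$, and constants may depend on $a$, $M$, $\beta$, $\chi$ and the lower bound for $E$. By rotational invariance $J$ is the same for all normalized harmonics of degree $\ell$. Averaging over a basis of them with the addition theorem gives
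\begin{equation}\label{J}
J=2\pi\iint_{q<p}p^2q^2\,dp\,dq\int_0^2du\,
\big[f_\ell(p)n_0(q)\,\cB_{\hat\bp}+n_0(p)f_\ell(q)\,\cB_{\hat\bq}\big].
\end{equation}
Here $\cB_{\mathbf e}$ is $\cB[\varphi]$ for $\varphi=\psi(k)P_\ell(\hat\bk\cdot\mathbf e)$, with $P_\ell$ the Legendre polynomial. The weight multiplying $\cB_{\mathbf e}$ is $\lesssim(pq)^{-5/2}$. Also $|\psi|\lesssim\min(k,K)$, $|\psi'|\lesssim1$ and $|\psi''|\lesssim1/k$.

We introduce small numbers $\eta',\zeta,\eta$. They are sent to zero in this order, after $\nu\to0$.

\subsection{IR regime: $p<\eta K$}

Here $\psi$ is linear on all members of the triads, so part (i) of the Lemma applies. The summation that follows (\ref{sum}) bounds the contribution to $J$ by
\[
C\big[\ell^2\mu(\eta K)+\nu K^{3/2}\big]\lesssim\eta^h+o(1).
\]

\subsection{UV regime: $p>K/\eta$}

If $q\le p/2$, only $\varphi(\bq)$ survives in $\cB$, and $q\lesssim K$. By (\ref{K1}) and (\ref{K2}), $\int|\cB|\,du\lesssim pq^2$, which contributes $O(\eta^{1/2})$. If $q>p/2$, only the terms with $\psi(r_\pm)$ survive, and $p-q\lesssim K$. Then $\int|\cB|\,du\lesssim p^2K$, which contributes $O(\eta^2)$.

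The same bounds hold for $b(p,q)$. In addition, $b=0$ for small $p$ and $|b|\lesssim pq^2$ for $q\le p/2$. So $\mathcal Q$ converges absolutely for bounded $\Psi$.

\subsection{Local regime: $\eta K<p<K/\eta$, $q>\eta'K$}

From now on constants may also depend on $\eta$. By (\ref{K1}), the strip $p-q<\eta'K$ contributes $O(\eta')$. Outside it $\Omega_0\ge2\eta'K$, so the $T_0$ term tends to zero with $\nu K$.

By (\ref{small}) we can choose $u_0$ with $\nu K\ll u_0\ll\ell^{-2}$. The range $u>u_0$ contributes $O(g/u_0)\to0$. For $u<u_0$ all Legendre factors tend uniformly to one, and $\Omega_\pm\simeq pqu/(p\pm q)$. Thus $2\pi\int T_\pm\,du\simeq\pi^2(p\pm q)^2$ uniformly. By the weak convergence of $f_\ell$, this regime contributes $\pi^2a^2\mathcal Q$ after all the limits are taken.

\subsection{Diffusive regime: $\eta K<p<K/\eta$, $q<\eta'K$}

Put $\alpha=(q/p)\sin\theta$. The vectors $\bp\pm\bq$ are turned from $\bp$ by the angles $\pm\alpha[1+O(q/p)]$, in the plane of $\bp$ and $\bq$.

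\emph{Large deflections.} If $\ell\alpha\ge\zeta$, then $u\ge\frac12(\zeta p/\ell q)^2$ and $q\ge\max(1,\zeta p/\ell)$. On this set $\int\Lambda\,du\le4\nu\ell^2q/\zeta^2$. Since $|\cB|\lesssim p^3\Lambda$, the contribution to $J$ is at most
\[
C_\zeta\,\nu\ell^2K^{3/2}\min\{1,(\ell/K)^{1/2}\}.
\]
This is $O(\ell^{-3/2})$ in the range (\ref{kA}) and $O(1/\mathcal L)$ in the range (\ref{kB}), so it tends to zero.

\emph{Small deflections.} Let $v(\vartheta)$ be the value of $P_\ell(\hat\bk\cdot\mathbf e)$ when $\hat\bk$ is turned from $\hat\bp$ by $\vartheta$ in that plane. Bernstein's inequality gives $|v^{(i)}|\le\ell^i$. By (\ref{K2}), both $\sum_\pm T_\pm[\psi(r_\pm)-\psi(p)]$ and $(T_+-T_-)\psi(q)$ are $O(pq^2\Lambda)$, and $T_\pm\psi(r_\pm)=p^2\Lambda[\psi(p)+O(q)]$. Hence
\[
\cB_{\mathbf e}=p^2\Lambda\psi(p)\,[v(\alpha)+v(-\alpha)-2v(0)]
+O(p^2q\Lambda\ell\alpha+pq^2\Lambda+\nu p^3q).
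\]
For $\ell\alpha<\zeta$ the square bracket is $\alpha^2v''(0)+O(\zeta^2\ell^2\alpha^2)$.

For $\mathbf e=\hat\bp$ we have $v''(0)=-\ell(\ell+1)/2$. For $\mathbf e=\hat\bq$ we use Legendre's equation and the bound $|P_\ell(\cos\theta)|\le(\ell\sin\theta)^{-1/2}$ \cite{Sz}. They give $|v''(0)|\lesssim\zeta^{1/2}\ell^2$ if $\ell\sin\theta>1/\zeta$. Otherwise $\alpha^2|v''(0)|\le(q/\zeta p)^2$.

Using also $2\ell\alpha q/p\le\zeta\ell^2\alpha^2+q^2/(\zeta p^2)$, we obtain
\begin{align}
\cB_{\hat\bp}&=-\tfrac12\ell(\ell+1)\alpha^2p^2\Lambda\,\psi(p)+O(\mathcal E),\qquad
\cB_{\hat\bq}=O(\mathcal E),\label{Bd}\\
\mathcal E&=\zeta^{1/2}\ell^2\alpha^2p^3\Lambda+\zeta^{-2}pq^2\Lambda+\nu p^3q .\nonumber
\end{align}
The main term contributes $-\int p^2f_\ell\,\psi\,\gamma_\ell\,dp$ to $J$, where
\begin{equation}\label{rate}
\gamma_\ell(p)=\pi\ell(\ell+1)\int_1^{\eta'K}q^4n_0(q)\,dq\int_{\ell\alpha<\zeta}\Lambda\,u(2-u)\,du .
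\end{equation}

\emph{The rate in the range (\ref{kA}).} Here $\nu p^2\to\infty$. Substitute $q=2\nu p^2x/u$. At fixed $x$ and $u$ we have $q\to\infty$, $q/K\to0$ and $\ell\alpha\to0$. Dominated convergence gives
\[
\gamma_\ell\simeq\pi\ell(\ell+1)\,a\sqrt{2\nu}\,p
\int_0^\infty\frac{\sqrt x\,dx}{1+x^2}\int_0^2\frac{2-u}{\sqrt u}\,du
=\frac{8\pi^2}3\,\ell(\ell+1)\,a\sqrt{2\nu}\,p .
\]

\emph{The rate in the range (\ref{kB}).} Here $g\to0$. The inner integral in (\ref{rate}) is logarithmic between $u\sim g$ and $u\sim\min\{1,(\zeta p/\ell q)^2\}$. It equals
\[
2g\Big[\ln\frac1{\nu\max(K,\ell)^2}+O_\zeta(1+\ln q)\Big],
\]
and the first logarithm is $\mathcal L[1+o(1)]$. Since $4\pi\int q^3n_0\,dq=E$ and $\int q^3n_0\ln q\,dq\lesssim1$, we obtain $\gamma_\ell\simeq\ell(\ell+1)\,\nu E\mathcal L\,p^2$.

\emph{Conclusion.} By the definitions of $k_\ell$, in both ranges
\[
\gamma_\ell(K\xi)\simeq\pi^2aw\,K^{1/2}\xi^{h+1/2},
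\]
uniformly for $\eta<\xi<1/\eta$. The main term of (\ref{Bd}) therefore contributes $-\pi^2a^2w\int\xi^{h-2}\chi\Psi\,d\xi$. The three terms of $\mathcal E$ contribute $O(\zeta^{1/2})$, $O(\zeta^{-2}\eta'^{1/2})$ and $O(\nu K^{3/2})$, and all of these vanish in the stated order of limits. Adding the four regimes and using $J=-\chi'(0)\Pi_\ell$ gives Eq.~(\ref{limit}).

\end{document}
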